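\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks
\begin{document}
\title[Small gaps of the plasma]{Small gaps of the two-component plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest gaps of the two-dimensional two-component plasma with the joint density \eqref{gibbs}, at every inverse temperature $0<\beta<2$. After rescaling, the closest pairs of opposite charges and the tightest $m$-tuples of like charges converge to independent Poisson processes. At unit density, the smallest gap between like charges has order $N^{-1/(2+\beta)}$ for $\beta<1$, $(N\log N)^{-1/3}$ for $\beta=1$ and $N^{-1/(4-\beta)}$ for $\beta>1$. The change at $\beta=1$ reflects an anomaly of the pair correlation predicted by Hansen and Viot in 1985, which we also prove. For $m$-tuples there is a transition at each of $\beta=1,2/3,\dots,2/m$.
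\end{abstract}

\section{Introduction}
The smallest gaps of a Coulomb gas probe its correlations far below the typical spacing, where local limit theorems give no information. They are well studied for gases with one species of charge, and in particular for eigenvalues of random matrices. We begin with a short account of that work.

For determinantal processes on the line or the circle, Poisson limits were found by Vinson \cite{V}, Soshnikov \cite{So} and Ben Arous--Bourgade \cite{BB}. Feng--Wei \cite{FW} treated the circular $\beta$-ensemble with integer $\beta$, and Feng--Tian--Wei \cite{FTW} treated GOE. Both papers compare the probability of close pairs with a partition function in which each pair is merged into one particle. See \cite{Ce} for all $\beta>0$ on the circle and \cite{B} for Wigner matrices. In the plane, the Poisson limit is known at the determinantal temperature by Shi--Jiang \cite{SJ} and Charlier \cite{C}, and separation estimates at other temperatures are due to Ameur \cite{A} and Thoma \cite{Th}. In all of these models, the order of the smallest gap can be read off from the Boltzmann factor of a single pair.

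This rule is expected to fail when both signs of charge are present. For $x\in\C^m$ and $y\in\C^k$, let
$$W(x;y)=\frac{\prod_{i<j}|x_i-x_j|^\beta\prod_{i<j}|y_i-y_j|^\beta}{\prod_{i,j}|x_i-y_j|^\beta}.$$
The two-component plasma consists of $N$ positive charges $x_i$ and $N$ negative charges $y_i$ in $\Lambda=[0,\sqrt N]^2$, with the joint density
\begin{equation}\label{gibbs}\frac1{Z_N}W(x;y).\end{equation}
It is well defined exactly for $\beta<2$ \cite{DL}, and we fix $0<\beta<2$ throughout. The thermodynamic limit of the free energy was established by Fr\"ohlich \cite{F} and Gunson--Panta \cite{GP}. If $Z_n([0,1]^2)$ is the integral of $W$ over $n$ charges of each sign in the unit square, then (\cite{GP}, see also Proposition 1.1 in \cite{LSZ})
\begin{equation}\label{free}\log Z_n([0,1]^2)=\frac\beta2n\log n+C_\beta n+o(n).\end{equation}
Fr\"ohlich--Park \cite{FP} constructed the grand canonical correlation functions in infinite volume. Lebl\'e--Serfaty--Zeitouni \cite{LSZ} proved a large deviation principle for the local statistics of \eqref{gibbs}. For a regularized model with $\beta\geq2$, see Boursier--Serfaty \cite{BS}.

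Hansen and Viot \cite{HV} predicted that the correlation of two like charges at a small distance $r$ has order $r^\beta$ only for $\beta<1$. For $1<\beta<2$ the pair should bind an opposite charge, and the order should become $r^{2-\beta}$. T\'ellez \cite{Te} derived the corresponding expansions from the operator product expansion of the sine-Gordon field theory. These derivations are not rigorous. Rigorous work on short distances includes Hurd \cite{H}, at small activity in finite volume, and Karrila--Virtanen--Webb \cite{KVW}, for derivative fields. To our knowledge, the Hansen--Viot prediction has not been proved for the plasma \eqref{gibbs}, and the laws of its smallest gaps have not been found. The energy is unbounded from below, no determinantal or Selberg formula is available for the correlations, and by scale invariance a low density does not provide a small parameter. In this article we settle both questions, for clusters of any fixed size.

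For $m\geq1$, let
\begin{equation}\label{qk}q=\max\{j\leq m: j\beta<2\},\qquad k=m-q.\end{equation}
It will turn out that a tight cluster of $m$ like charges binds exactly $k$ opposite ones. We call $m$ \emph{resonant} if $k\geq1$ and $(q+1)\beta=2$. Put
$$\theta_m=\sum_{j=1}^{m-1}\min(j\beta,2-\beta),\qquad\gamma_m=2(m-1)+\theta_m.$$
If $m$ is not resonant, let
$$h_m(r)=r^{\theta_m},\qquad\varepsilon_m=N^{-1/\gamma_m},\qquad U_m(x)=\frac1{k!}\int_{\C^k}W(x;y)dy,$$
and if $m$ is resonant, let
$$h_m(r)=r^{\theta_m}\log\frac1r,\qquad\varepsilon_m=\Big(\frac{\gamma_m}{N\log N}\Big)^{1/\gamma_m},\qquad U_m(x)=\frac{2\pi}{(k-1)!}\int_{\C^{k-1}}W(x;y)dy.$$
The scale $\varepsilon_m$ is used only for $m\geq2$. The function $U_m$ on $\C^m$ is finite (Lemma \ref{inner}) and homogeneous of degree $\theta_m$. We use the same quantities for the index $-m$. For opposite charges we use the index $0$, and set
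$$h_0(r)=r^{-\beta},\quad\gamma_0=2-\beta,\quad\varepsilon_0=N^{-1/\gamma_0},\quad U_0(x_1,x_2)=|x_1-x_2|^{-\beta}.$$

For $\alpha=\pm m$, an \emph{$\alpha$-tuple} is a set of $m$ particles with the sign of $\alpha$, and its \emph{root} is its first point in the lexicographic order. A \emph{$0$-tuple} is a pair of opposite charges, rooted at the positive one. For $\alpha\in\{0,\pm2,\pm3,\dots\}$, consider the point process on $[0,\infty)\times[0,1]^2$
$$\chi^{(N)}_\alpha=\sum_{\alpha\text{-tuples}}\delta_{(\text{diameter}/\varepsilon_\alpha,\ \text{root}/\sqrt N)}.$$
Finally, let $z^2=e^{-C_\beta-\beta/2}$, with $C_\beta$ from \eqref{free}. Our main result is the following.

\begin{thm}\label{thm1}
There are constants $\kappa_q\in(0,\infty)$, indexed by the integers $1\leq q<2/\beta$ and with $\kappa_1=1$, for which the following holds. Put $z_0=z^2$, $z_{\pm m}=\kappa_qz^{2k}$ with $q,k$ as in \eqref{qk}, and
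$$\lambda_0=\frac{2\pi z_0}{2-\beta},\qquad\lambda_{\pm m}=\frac{z_m}{m!}\int_{\diam\{0,x_2,\dots,x_m\}\leq1}U_m(0,x_2,\dots,x_m)\,dx_2\cdots dx_m.$$
As $N\to\infty$, the processes $\chi_\alpha^{(N)}$ converge jointly in distribution to independent Poisson point processes $\chi_\alpha$ with
$$\E\chi_\alpha([0,u]\times I)=\lambda_\alpha u^{\gamma_\alpha}|I|$$
for $u>0$ and Borel sets $I\subset[0,1]^2$.
\end{thm}

The laws of the individual gaps follow at once.

\begin{cor}
Let $t^N_{\alpha,j}$ be the $j$-th smallest diameter of an $\alpha$-tuple, and let $\tau^N_{\alpha,j}=\lambda_\alpha^{1/\gamma_\alpha}t^N_{\alpha,j}/\varepsilon_\alpha$. For every interval $A\subset\mathbb R_+$,
$$\lim_{N\to\infty}\PP(\tau^N_{\alpha,j}\in A)=\int_A\frac{\gamma_\alpha}{(j-1)!}u^{j\gamma_\alpha-1}e^{-u^{\gamma_\alpha}}du.$$
\end{cor}

The same proof gives the correlation functions at short distance. Let $\rho_\alpha$ be the correlation function under \eqref{gibbs} of $m$ charges with the sign of $\alpha=\pm m$, or of one positive and one negative charge if $\alpha=0$. Its spatial average is
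$$g^{(N)}_\alpha(x_1,x_2,\dots)=\frac1N\int_\C\rho_\alpha(c+x_1,c+x_2,\dots)\,dc.$$

\begin{thm}\label{thm2}
For every $\alpha\in\{0,\pm2,\pm3,\dots\}$ and every list $x$ of distinct points,
$$\lim_{r\to0}\limsup_{N\to\infty}\left|\frac{g^{(N)}_\alpha(rx)}{h_\alpha(r)}-z_\alpha U_\alpha(x)\right|=0.$$
\end{thm}

The case $m=2$ is the Hansen--Viot prediction, with its constants. The correlation of two like charges at distance $r$ is asymptotic to
$$\kappa_2r^\beta\quad(\beta<1),\qquad2\pi z^2\,r\log\frac1r\quad(\beta=1),\qquad z^2R_\beta\,r^{2-\beta}\quad(\beta>1),$$
where
$$R_\beta=\int_\C\frac{dy}{|y|^\beta|y-1|^\beta}=\frac{\pi\,\Gamma(1-\beta/2)^2\,\Gamma(\beta-1)}{\Gamma(\beta/2)^2\,\Gamma(2-\beta)}.$$

\subsection{Remarks}
The constant $z^2$ is the limit of $N^2Z_{N-1}/Z_N$ (Lemma \ref{ratio}), so it is the price of adding one neutral pair. The constant $\kappa_q$ plays the role of the activity of a particle of charge $q$, and it is defined by \eqref{kappa}. We do not evaluate $C_\beta$, or $\kappa_q$ for $q\geq2$. For $\beta\geq1$ only $\kappa_1=1$ occurs. In particular, for $\beta>1$ the quotient of the like and the opposite pair correlations is asymptotic to $R_\beta r^2$, with no unknown constant.

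The exponent $\gamma_2=2+\min(\beta,2-\beta)$ is not monotone. Like charges are best separated at $\beta=1$. As $\beta\to2$ the exponent returns to its value for independent points.

We reduce factorial moments to partition functions with merged charges, which is the technique of \cite{FW,FTW}. There the merged partition functions are evaluated by exact identities. Here they are compared with statistics of typical configurations, for which we prove a law of large numbers. The other tools have classical sources. The Cauchy determinant and the Gaussian representation were used for this model in \cite{DL,F}. Duplication of variables is due to Ginibre \cite{G}, and Lemma \ref{mono} is an inequality of Fr\"ohlich--Park \cite{FP}. Passing from one observable to all others by duplication is in the spirit of Lebowitz \cite{L} and Messager--Miracle-Sol\'e--Pfister \cite{MMP}. The only estimate that we quote without proof is \eqref{free}.

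Section \ref{pre} collects notation and some algebraic facts. Section \ref{part} bounds partition functions with external charges. Section \ref{crowd} shows that a small gap has no neighbors other than the charges it binds. Section \ref{aux} uses the grand canonical process to prove the law of large numbers. Section \ref{ineq} contains the integral inequalities for merging, and Section \ref{proof} finishes the proofs.

\section{Preliminaries}\label{pre}
Constants $C$ may depend on $\beta$ and on the sizes of the tuples considered, but not on $N$. A subscript $\delta$ allows dependence on $\delta$. We write $\omega(\delta)$ for a quantity that is independent of $N$ and tends to $0$ with $\delta$.

A \emph{configuration} is a finite list $\xi=((w_i,\sigma_i))_i$ of points with charges, which are $\pm1$ unless stated otherwise. We write $|\xi|$ for its length and
$$W(\xi)=\prod_{i<j}|w_i-w_j|^{\beta\sigma_i\sigma_j}.$$
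An integral over $D^{j_+,j_-}$ runs over the positions of $j_+$ positive and $j_-$ negative charges in $D$. Let $Z_n(D)=\int_{D^{n,n}}W$ and $Z_n=Z_n(\Lambda)$. Let $\PP_n$ be the plasma with $n$ charges of each sign in $\Lambda=[0,\sqrt N]^2$. By scaling,
\begin{equation}\label{scale}Z_n=N^{(2-\beta/2)n}Z_n([0,1]^2).\end{equation}

Let $a$ be a configuration in $U\cap\Lambda$ with $n_\pm$ charges of each sign. Under $\PP_n$, the density of the event that the particles in $U$ are exactly those of $a$ is
\begin{equation}\label{jan}J_U(a)=\frac{(n)_{n_+}(n)_{n_-}}{Z_n}\int_{(\Lambda\setminus U)^{n-n_+,n-n_-}}W(a\cup\xi)\,d\xi,\end{equation}
where $(n)_j$ is the falling factorial. We put $J_U(a)=0$ if $a$ leaves $\Lambda$. The correlation function is
\begin{equation}\label{cor}\rho(a)=\sum_{j\geq0}\frac1{j!}\int_{(U\times\{\pm1\})^j}J_U(a\cup b)\,db.\end{equation}

The \emph{shape} of a tuple is its position relative to its root. Let $\mathcal S_\alpha$ be the set of shapes, with Lebesgue measure. For $\alpha=\pm m$ it consists of the lexicographically increasing lists $(0,x_2,\dots,x_m)$. We also allow $m=1$, where there is a single shape, of mass one. Since $U_m$ is symmetric and translation invariant,
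\begin{equation}\label{lam}\lambda_\alpha=z_\alpha\int_{\mathcal S_\alpha,\ \diam x\leq1}U_\alpha(x)\,dx.\end{equation}

Next we recall balayage. Call a signed measure $\nu$ \emph{admissible} if it is a finite sum of measures with bounded densities on circles. Put
$$V^\nu(w)=-\int\log|w-w'|\,d\nu(w'),\quad\mathcal E(\nu)=\int V^\nu d\nu,\quad V^\nu(\xi)=\sum_i\sigma_iV^\nu(w_i).$$
Suppose $a$ lies in the open disc $B=B(c,s)$. Replacing each of its charges by that multiple of the Poisson kernel on $\partial B$ gives an admissible $\nu$, with the same total charge and the same potential outside $B$. So for $\xi$ outside $B$,
\begin{equation}\label{sweep}W(a\cup\xi)=W(a)W(\xi)e^{-\beta V^\nu(\xi)}.\end{equation}
Write the points of $a$ as $c+su_i$. Then $\mathcal E(\nu)=-\sum_{i,j}\sigma_i\sigma_j\log(s|1-u_i\bar u_j|)$, and hence
\begin{equation}\label{cauchy}\begin{split}W(a)e^{\beta\mathcal E(\nu)/2}&=s^{-\beta|a|/2}\prod_{i<j}\Big|\frac{u_i-u_j}{1-u_i\bar u_j}\Big|^{\beta\sigma_i\sigma_j}\prod_i(1-|u_i|^2)^{-\beta/2}\\&=s^{-\beta|a|/2}|\det\mathsf K|^{\beta/2}.\end{split}\end{equation}
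Here the entry $\mathsf K_{ij}$ equals
$$\frac1{u_i\bar u_j-1},\qquad\frac1{u_i-u_j},\qquad\frac1{\bar u_j-\bar u_i},\qquad\frac1{1-\bar u_iu_j}$$
for $(\sigma_i,\sigma_j)=(+,+),(+,-),(-,+),(-,-)$ respectively. The last equality in \eqref{cauchy} is Cauchy's formula for $\det(1/[A_i,B_j])$, where $[\cdot,\cdot]$ is the $2\times2$ determinant. One takes $A_i=(u_i,1)$ and $B_i=(1,\bar u_i)$ for a positive charge, and exchanges the two vectors for a negative charge.

We also need some bounds from Newton interpolation. Let $x_1,\dots,x_m$ be distinct points with $|x_i|\leq r$ and diameter at most $r$. Put
$$P_l(y)=\prod_{i\leq l}(y-x_i),\qquad d_l=|P_l'(x_l)|,\qquad\varphi_l(y)=\Big(\frac{d_l}{|P_l(y)|}\Big)^\beta.$$
Choosing $x_m,x_{m-1},\dots$ in turn, we label the points so that $d_l\leq|P_l'(x_i)|$ for all $i\leq l$. The partial fraction expansion of $1/P_l$ and the bound $d_l\leq r^{l-1}$ give, respectively,
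\begin{equation}\label{phi}\varphi_l(y)\leq C\sum_{i\leq l}|y-x_i|^{-\beta},\qquad\varphi_l(y)\leq r^{\beta(l-1)}\sum_{i\leq l}|y-x_i|^{-l\beta}.\end{equation}
Define
$$b_l(r)=\begin{cases}r^{\beta(l-1)},&l\beta<2,\\r^{2-\beta}\log(1/r),&l\beta=2,\\r^{2-\beta},&l\beta>2,\end{cases}\qquad\ell(r)=\frac1{\log(1/r)}.$$
Then $\prod_{l\leq m}b_l=h_m$. For $l\leq q$ we integrate the second bound in \eqref{phi}. For $l>q$ we use the first one on $|y|\leq2r$ and the second one elsewhere. For small $r$ and any fixed $c>0$, this yields
\begin{equation}\label{phi2}\int_{|y|<1}\varphi_l\leq Cb_l(r)\quad(l\leq m),\qquad d_l^\beta+\int_{c\ell(r)<|y|<1}\varphi_l=o(b_l(r))\quad(l>q).\end{equation}
The $o(\cdot)$ refers to $r\to0$ and is uniform in the points.

\section{Partition functions with external charges}\label{part}
This section proves the following two lemmas.

\begin{lem}\label{gauss}
Let $D\subset\Lambda$ be measurable and $\nu$ admissible. Suppose $\nu(\C)+j_+-j_-=0$ and $j_++j_-\leq2n$, with $n\geq1$. Then
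$$\int_{D^{j_+,j_-}}W(\xi)e^{-\beta V^\nu(\xi)}d\xi\leq e^{\beta\mathcal E(\nu)/2}Z_n^{(j_++j_-)/(2n)}.$$
Moreover, $n\mapsto\log Z_n(D)$ is convex if $D$ has positive area.
\end{lem}

\begin{lem}\label{ratio}
There is $\zeta<\infty$ such that
\begin{equation}\label{zeta}nZ_n^{-1/(2n)}\leq\zeta\qquad(1\leq n\leq2N).\end{equation}
For every fixed $K\geq0$ we have $N^{2K}Z_{N-K}/Z_N\to z^{2K}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{gauss}]
For $\eta>0$, replace every distance $|w-w'|$ by $d(w,w')=(|w-w'|^2+\eta^2)^{1/2}$, and mark the resulting quantities by $\eta$. Since
$$-\log d=\frac12\int_0^\infty(e^{-td^2}-e^{-t})\frac{dt}t,$$
the kernel $-\log d$ is positive semidefinite on measures of total mass zero. So there is a continuous centered Gaussian field $\phi$ such that $\int\phi\,d\lambda$ has variance $-\iint\log d\,d\lambda\,d\lambda$ for all such compactly supported $\lambda$. Let $\mu=\eta^{-\beta/2}\int_De^{i\sqrt\beta\phi(w)}dw$. Then
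$$\E\Big[e^{i\sqrt\beta\int\phi\,d\nu}\mu^{j_+}\bar\mu^{j_-}\Big]=e^{-\beta\mathcal E_\eta(\nu)/2}\int_{D^{j_+,j_-}}W_\eta(\xi)e^{-\beta V_\eta^\nu(\xi)}d\xi,$$
and in particular $\E|\mu|^{2n}=Z_{n,\eta}(D)$. By H\"older's inequality, the left side is at most $Z_{n,\eta}(D)^{(j_++j_-)/(2n)}$, and $\log Z_{n,\eta}(D)$ is convex in $n$.

Let $\eta\to0$. We have $\mathcal E_\eta(\nu)\to\mathcal E(\nu)$ and $V^\nu_\eta\to V^\nu$ pointwise. By Fatou's lemma and $Z_n(D)\leq Z_n$, it is enough to show that $Z_{n,\eta}(D)\to Z_n(D)$.

For this we use a standard matching argument (compare \cite{LRV}). Let $(x,y)$ be the closest pair of opposite charges. Any other positive charge $x'$ satisfies $d(x,x')\leq d(x,y)+d(y,x')\leq2d(y,x')$, and likewise for negative charges. Removing this pair and repeating gives
$$W_\eta(x;y)\leq2^{\beta n(n-1)}\sum_{\pi\in S_n}\prod_i|x_i-y_{\pi(i)}|^{-\beta}.$$
The right side is integrable, so dominated convergence applies.
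\end{proof}

\begin{proof}[Proof of Lemma \ref{ratio}]
By \eqref{free} and \eqref{scale}, $nZ_n^{-1/(2n)}\leq C(n/N)^{1-\beta/4}$, which gives \eqref{zeta}. The function $f(n)=\log Z_n([0,1]^2)$ is convex. So $f(n)-f(n-1)$ lies between the slopes of its chords over $[n-\lfloor\eta n\rfloor,n]$ and $[n,n+\lfloor\eta n\rfloor]$. Insert \eqref{free}, let $n\to\infty$, and then let $\eta\to0$. We obtain
$$f(n)-f(n-1)=\frac\beta2(\log n+1)+C_\beta+o(1).$$
Together with \eqref{scale}, this gives $N^2Z_{n-1}/Z_n\to z^2$ whenever $n/N\to1$.
\end{proof}

\section{No crowded small gaps}\label{crowd}
Consider a tuple with root $c$ and diameter $r$. A $\pm m$-tuple is called \emph{$\delta$-clean} if $B(c,\delta)$ contains exactly $k$ further particles, all of the opposite sign and all within distance $\ell(r)$ of $c$. We call these particles its \emph{satellites}. A $0$-tuple is $\delta$-clean if $B(c,\delta)$ contains no further particle. Let $\rho^\delta$ be the correlation function of the tuples that are not $\delta$-clean. The next lemma says that almost all tight tuples are clean.

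\begin{lem}\label{clean}
The following bounds hold under $\PP_n$, uniformly in $N$ and $1\leq n\leq2N$.

(a) Each moment of the number of particles in a unit square is bounded.

(b) Fix $\alpha\in\mathbb Z$. For small $\delta>0$ there is $r_0(\delta)>0$ such that every $\alpha$-tuple $a$ of diameter $r\leq r_0(\delta)$ satisfies
$$\rho(a)\leq Ch_\alpha(r),\qquad\rho^\delta(a)\leq\omega(\delta)h_\alpha(r).$$
Here $h_{\pm1}=1$.
\end{lem}

\begin{proof}
Let $B=B(c,s)$. Combining \eqref{jan}, \eqref{sweep}, Lemma \ref{gauss}, \eqref{zeta} and \eqref{cauchy}, we get, for every configuration $a$ in $B$,
\begin{equation}\label{local}J_B(a)\leq(\zeta s^{-\beta/2})^{|a|}|\det\mathsf K|^{\beta/2}.\end{equation}
Since $\beta/2<1$, we may bound $|\det\mathsf K|^{\beta/2}$ by $\sum_\pi\prod_i|\mathsf K_{i\pi(i)}|^{\beta/2}$.

Let $X=B(0,1)\times\{\pm1\}$, and let $G=|\mathsf K|^{\beta/2}$, viewed as a symmetric kernel on $X$. We have $G\leq|u-u'|^{-\beta/2}$ off the diagonal and $G=(1-|u|^2)^{-\beta/2}$ on it. So $G$ is Hilbert--Schmidt and its diagonal is integrable. Let $C_0\geq1$ bound both the Hilbert--Schmidt norm and the integral of the diagonal. The integral of $G$ around a cycle of length $i$ is then at most $C_0^i$. We fix $s\leq1$, once and for all, so small that $\zeta s^{2-\beta/2}C_0\leq1/2$.

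By \eqref{local}, the probability that $B$ contains exactly $j$ particles is at most
$$\frac1{j!}(\zeta s^{2-\beta/2})^j\,j!\,C_0^j\leq2^{-j}.$$
This proves (a).

For (b), first let $\alpha=m\geq1$; the case $\alpha=-m$ is symmetric. Take $c$ to be the root and $\delta<s$. We use \eqref{cor} with $U=B$. The points of $a$ will be called \emph{marked} and those of $b$ \emph{free}. Label the rescaled marked points $u_1,\dots,u_m$ as in Section \ref{pre}, and form $P_l,d_l,\varphi_l$ from them. We may assume $|u_l|\leq1/4$. The rescaling by $s$ only changes the constants in \eqref{phi} and \eqref{phi2}.

Each marked row of $\mathsf K$ is the value at $u_l$ of one vector-valued function. Replace row $l$ by $P_l'(u_l)$ times the divided difference of this function at $u_1,\dots,u_l$. This subtracts a combination of earlier rows, so the determinant is unchanged. Do the same with the marked columns, in the variables $\bar u_l$. Divided differences of $1/(u\bar u'-1)$ at the marked points are bounded. Hence the new entries satisfy the following bounds in modulus:
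\begin{itemize}
\item between marked points $l$ and $l'$, at most $Cd_ld_{l'}$;
\item between $l$ and a free positive charge, at most $Cd_l$;
\item between $l$ and a free negative charge at $u$, exactly $d_l/|P_l(u)|$.
\end{itemize}
With $b_l=b_l(r)$, put
$$e_l=(d_l^\beta/b_l)^{1/2},\qquad f_l(u,+)=e_l,\qquad f_l(u,-)=(\varphi_l(u)/b_l)^{1/2}.$$
In each term of the determinant, every marked index occurs once as a row and once as a column. Therefore
\begin{equation}\label{perm}\rho(a)\leq Ch_m(r)\sum_{j\geq0}\frac{(\zeta s^{2-\beta/2})^j}{j!}\sum_{\pi\in S_{m+j}}\int_{X^j}\prod_i\widehat G_{i\pi(i)}.\end{equation}
Here $\widehat G$ equals $e_le_{l'}$ between marked points, $f_l$ between the marked point $l$ and a free point, and $G$ between free points. The same bound holds for $\rho^\delta(a)$, with the integrals restricted to the set where the tuple is not clean.

Let $E_r=\{(u,-):|u|<\ell(r)/s\}$, and let $\|\cdot\|$ be the norm of $L^2(X)$. By \eqref{phi} and \eqref{phi2} we have:
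\begin{itemize}
\item[(i)] $e_l+\|f_l\|\leq C$ for all $l$;
\item[(ii)] for $l\leq q$, the functions $f_l^2$ are uniformly integrable;
\item[(iii)] for $l>q$, $e_l+\|f_l\one_{X\setminus E_r}\|\to0$ as $r\to0$.
\end{itemize}
A permutation $\pi$ splits into cycles of free points and $m$ \emph{chains}, each leading from a marked point to the next marked point in its cycle. A chain from $l$ to $l'$ contributes $e_le_{l'}$ if it has no free point. It contributes $\langle f_l,G^{i-1}f_{l'}\rangle$ if it has $i\geq1$ free points. So each integral in \eqref{perm} is at most $CC_0^j$. As $\sum_j2^{-j}(m+j)!/j!<\infty$, we obtain $\rho(a)\leq Ch_m(r)$.

Call $\pi$ \emph{principal} if each chain that leaves some $l>q$ has exactly one free point and ends at some $l'>q$. If $\pi$ is not principal, its integral contains one of the factors
$$e_l,\qquad\langle f_l,f_{l'}\rangle\ \text{ with }l'\leq q,\qquad\|Gf_l\|,$$
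for some $l>q$. Each of these tends to $0$ as $r\to0$. Indeed, by (iii) we may replace $f_l$ by $f_l\one_{E_r}$. Then $\|f_{l'}\one_{E_r}\|\to0$ by (ii), and $G\one_{E_r}\to0$ in Hilbert--Schmidt norm. Hence the integral is $o(1)C_0^j$.

Now let $\pi$ be principal. The $k$ chains that leave the points $l>q$ contain $k$ free points, and they use up all the factors $f_l$ with $l>q$. By (iii), the region where one of these $k$ points is outside $E_r$ contributes $o(1)C_0^j$. Suppose that all of them lie in $E_r$, with $\ell(r)<\delta$, and that the tuple is not clean. Then one of the other free points lies in $X_\delta=\{|u|<\delta/s\}$. Restricting this point to $X_\delta$ replaces one factor in our bound by one of
$$\int_{X_\delta}G(\xi,\xi)\,d\xi,\qquad\|G\one_{X_\delta}\|_{HS},\qquad\|f_l\one_{X_\delta}\|\ \text{ with }l\leq q.$$
Each of these is $\omega(\delta)$. There are at most $j$ choices of the point, so the sum in \eqref{perm} still converges. Thus $\rho^\delta(a)\leq(\omega(\delta)+o(1))h_m(r)$, as required.

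For $\alpha=0$ no row operation is needed. In $|\mathsf K|^{\beta/2}$, an entry between marked points is at most $Cr^{-\beta/2}$, and each term contains at most two such entries. An entry between $u_l$ and a free point is at most $|u-u_l|^{-\beta/2}$, and the squares of these functions are uniformly integrable. The same expansion gives $\rho(a)\leq Cr^{-\beta}$. If the pair is not clean, some free point lies in $X_\delta$, and we gain the factor $\omega(\delta)$ as before.
\end{proof}

\section{An auxiliary point process}\label{aux}
For $m\geq1$, $0<t\leq1$ and a rectangle $I\subset[0,1]^2$, let $Y_m(t,I)$ be the number of $m$-tuples with diameter at most $t$ and root in $\sqrt NI$. Put
$$w_m(t)=\int_{\mathcal S_m,\ \diam x\leq t}\ \prod_{i<j}|x_i-x_j|^\beta dx,$$
so that $w_1=1$. The goal of this section is a law of large numbers.

\begin{lem}\label{lln}
There is a finite constant $\Theta_m(t)$ such that, for every fixed $K\geq0$ and every $I$,
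$$\E_{N-K}\big|N^{-1}Y_m(t,I)-|I|\Theta_m(t)\big|\to0.$$
The same holds for negative charges. Moreover $\Theta_1=1$, and $\Theta_m(t)\geq c\,w_m(t)$ for some $c>0$ independent of $t$.
\end{lem}

We compare $\PP_n$ with the neutral grand canonical process $\QQ_D$ in a square $D$. Under $\QQ_D$, a neutral configuration $\xi$ has density proportional to $z^{|\xi|}W(\xi)/|\xi|!$. Equivalently, the number $n$ of positive charges has weight $z^{2n}Z_n(D)/n!^2$, and given $n$ the law is canonical.

By \eqref{free}, \eqref{scale} and the definition of $z$,
$$\log\frac{z^{2n}Z_n}{n!^2}=\Big(2-\frac\beta2\Big)N\psi\Big(\frac nN\Big)+o(n),\qquad\psi(u)=u-u\log u,$$
where the error term does not depend on $N$. The function $\psi$ is strictly concave, is maximal at $1$, and satisfies $\psi(u)/u\to-\infty$ as $u\to\infty$. Hence, for fixed $\eta>0$, $K$ and $j$,
\begin{equation}\label{ld}\begin{gathered}\QQ_\Lambda(|n-N|>\eta N)\leq e^{-cN},\qquad\QQ_\Lambda(n=N-K)=e^{-o(N)},\\\E_{\QQ_\Lambda}[n^j;\,n>2N]\to0,\end{gathered}\end{equation}
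with $c=c(\eta)>0$ and $N$ large. In particular, Lemma \ref{clean}(a) also holds under $\QQ_\Lambda$.

Let $D\subset D'$, and superpose independent samples of $\QQ_{D'}$ and $\QQ_D$. Denote the positions by $w_i$ and the charges by $\sigma_i$. Let $\tau_i=1$ for particles of the first sample and $\tau_i=-1$ for those of the second, and put $\sigma_i'=\sigma_i\tau_i$. Two particles interact with the exponent
$$\beta\sigma_i\sigma_j\frac{1+\tau_i\tau_j}2=\frac\beta2(\sigma_i\sigma_j+\sigma_i'\sigma_j').$$
Both samples are neutral exactly when $\sum\sigma_i=\sum\sigma'_i=0$. So, given the positions, the law of $(\sigma,\sigma')$ is proportional to
\begin{equation}\label{dup}\begin{gathered}\Pi(\sigma)\Pi(\sigma')\prod_{w_i\notin D}\one_{\{\sigma_i=\sigma'_i\}},\\\text{where}\quad\Pi(\sigma)=\one_{\{\sum\sigma_i=0\}}\prod_{i<j}|w_i-w_j|^{\beta\sigma_i\sigma_j/2}.\end{gathered}\end{equation}

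\begin{lem}\label{mono}
Let $f\geq0$ be a bounded symmetric function of $m$ points. The expected sum of $f$ over the $m$-tuples of $\QQ_D$ is nondecreasing in $D$.
\end{lem}

\begin{proof}
By charge symmetry, we may sum over the tuples of both signs. For a set $T$ of $m$ indices, let $\sigma_T$ be the common value of $\sigma$ on $T$ if there is one, and $0$ otherwise. The sum for the first sample minus the sum for the second is $\sum_Tf(w_T)\sigma_T\sigma'_T$. Fix the positions, and fix the common values of $\sigma$ and $\sigma'$ outside $D$. Then the sum of $\sigma_T\sigma_T'$ against \eqref{dup} is a square, so it is nonnegative.
\end{proof}

A \emph{test function} of order $m$ and range $L$ is a measurable function $h$ of $m$ charged points, with $|h|\leq1$, that vanishes when their diameter exceeds $L$. It need not be translation invariant. Let $S_h(\xi)$ be its sum over ordered $m$-tuples of distinct particles of $\xi$. We may assume that $h$ is symmetric.

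\begin{lem}\label{comp}
Fix $m,L,K$. Let $\xi$ and $\xi'$ be independent, with laws $\PP_{N-K}$ and $\QQ_\Lambda$. Then $\sup_h\E|S_h(\xi)-S_h(\xi')|=o(N)$.
\end{lem}

\begin{proof}
We first let both samples have the law $\QQ_\Lambda$, and write $M$ for the total number of particles. By \eqref{dup}, $\sigma$ and $\sigma'$ are independent and identically distributed given $w$. Their scalar product $\sigma\cdot\sigma'=\sum\tau_i$ is the difference of the sizes of the two samples. By \eqref{ld}, the events $\{M>5N\}$ and $\{\sigma\cdot\sigma'>\eta N\}$ have exponentially small probability.

We claim that for fixed $\eta,H>0$, and uniformly over vectors $v=v(w,\sigma)\in\mathbb R^M$ with $|v_i|\leq H$,
\begin{equation}\label{lin}\PP(|v\cdot\sigma'|>\eta N)\leq e^{-cN}.\end{equation}
Fix $(w,\sigma)$ with $M\leq5N$, and let $p$ be the conditional probability of $\{v\cdot\sigma'>\eta N\}$. If $p>0$, take two independent copies of $\sigma'$ conditioned on this event. The mean of their scalar product is the squared length of their mean vector. It is therefore at least $\eta^2N^2/|v|^2\geq2\eta'N$, where $\eta'=\eta^2/(10H^2)$. The scalar product is at most $5N$, so it exceeds $\eta'N$ with probability at least $\eta'/5$. Hence
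$$p^2\eta'/5\leq\PP(\sigma\cdot\sigma'>\eta'N\mid w).$$
Taking square roots and expectations, and then replacing $v$ by $-v$, proves \eqref{lin}.

Now condition the first sample to have $N-K$ positive charges. This event has probability $e^{-o(N)}$, so the probability in \eqref{lin} still tends to $0$. The two samples are now $\xi$ and $\xi'$. Consider the following sum over distinct particles of the superposition:
$$V=\sum_{i_1,\dots,i_m}h\big((w_{i_1},\sigma_{i_1}),\dots,(w_{i_m},\sigma_{i_m})\big)\,\tau_{i_1}.$$
It has the form $v(w,\sigma)\cdot\sigma'$, with $|v_i|\leq\deg_i^{m-1}$, where $\deg_i$ counts the particles within distance $L$ of $w_i$. The indices with $\deg_i>H$ contribute at most $H^{-1}\sum_i\deg_i^m$, whose mean is at most $CN/H$ by Lemma \ref{clean}(a). For the other indices we use \eqref{lin} and $\E M^2\leq CN^2$. Letting $\eta\to0$ and then $H\to\infty$, we get
\begin{equation}\label{V}\sup_h\E|V|=o(N).\end{equation}

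Let $S^j(\xi,\xi')$ be the sum of $h$ with its first $j$ arguments taken from $\xi$ and the others from $\xi'$. By the symmetry of $h$,
\begin{equation}\label{mix}V=S_h(\xi)-S_h(\xi')+\sum_{j=1}^{m-1}\binom mj\frac{2j-m}m\,S^j(\xi,\xi').\end{equation}
For $m=1$ the lemma follows from \eqref{V}. We continue by induction on $m$. By Jensen's inequality and the induction hypothesis, for every test function $h'$ of lower order, both $S_{h'}(\xi)$ and $S_{h'}(\xi')$ are within $o(N)$ of $\E S_{h'}(\xi')$ in $L^1$, uniformly in $h'$.

Let $1\leq j<m$, and let $\xi''$ be another independent sample of $\QQ_\Lambda$. Given $\xi'$, the sum $S^j(\xi,\xi')$ equals $S_{h'}(\xi)$ for a function $h'$ of order $j$ and range $L$. This function is bounded by a power of the local number of particles of $\xi'$. So truncating it at height $H$ costs at most $CN/H$ in $L^1$, by Lemma \ref{clean}(a). It follows that
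$$S^j(\xi,\xi')=\E[S^j(\xi'',\xi')\mid\xi']+o(N)\quad\text{in }L^1.$$
The conditional expectation equals $S_{h''}(\xi')$ for a deterministic function $h''$ of order $m-j$, which is bounded by Lemma \ref{clean}(a). Hence $S^j(\xi,\xi')=s_j+o(N)$ in $L^1$, where $s_j=\E S^j(\xi'',\xi')$. Since $\xi'$ and $\xi''$ have the same law, $s_j=s_{m-j}$. These constants cancel in \eqref{mix}, and \eqref{V} completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lln}]
Consider the mean number, under $\QQ_D$, of $m$-tuples with diameter at most $t$ and root in $[0,1]^2$. By Lemma \ref{mono}, as $D$ increases to the plane this mean increases to a limit $\Theta_m(t)$. The limit is finite by Lemma \ref{clean}(a) for $\QQ_\Lambda$ and translation.

Under $\QQ_\Lambda$, each unit square therefore contributes at most $\Theta_m(t)$. A unit square far from $\partial\Lambda$ contributes nearly this amount. So the $\QQ_\Lambda$-mean of $Y_m(t,I)/N$ tends to $|I|\Theta_m(t)$. Lemma \ref{comp} and Jensen's inequality give the stated convergence. Taking $m=1$ and $I=[0,1]^2$ shows that $\Theta_1=1$.

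For the lower bound, take $D=[-1,2]^2$ and keep only the configurations with exactly $m$ charges of each sign. The denominator of $W(x;y)$ is bounded above, so integrating over $y$ gives at least $c\prod_{i<j}|x_i-x_j|^\beta$.
\end{proof}

\section{Integral inequalities for merged charges}\label{ineq}
The first lemma shows that the rest of the plasma sees a small cluster only through its total charge.

Let $0<\delta\leq1$, and let $c=(c_1,\dots,c_p)$ be points at mutual distances at least $\delta$. For each $j$, let $a_j$ be a possibly empty configuration of total charge $Q_j$, lying within distance $t$ of $c_j$, where $0<t\leq\delta/6$. Put $a=\bigcup a_j$ and $D=\Lambda\setminus\bigcup B(c_j,\delta)$. Let $c^Q$ be the configuration with a single charge $Q_j$ at each $c_j$. For $j_+-j_-+\sum Q_j=0$, define
$$F(a)=\frac1{\prod_jW(a_j)}\int_{D^{j_+,j_-}}W(a\cup\xi)\,d\xi,\qquad F_0(c)=\int_{D^{j_+,j_-}}W(c^Q\cup\xi)\,d\xi.$$

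\begin{lem}\label{merge}
If $j_++j_-\leq2n$, then
$$F_0(c)\leq C_\delta Z_n^{(j_++j_-)/(2n)},\qquad|F(a)-F_0(c)|\leq C_\delta\,t\,Z_n^{(j_++j_-)/(2n)}.$$
The constant depends only on $\beta,\delta,p$ and $|a|$.
\end{lem}

\begin{proof}
Sweep each $a_j$ onto the circle $\partial B(c_j,\delta/3)$. The Poisson kernel of a point within distance $t$ of the center differs from the uniform density by a factor $1+O(t/\delta)$. So the total swept measure is $\nu_0+t\nu'$. Here $\nu_0$ is uniform with mass $Q_j$ on the $j$-th circle, and $\nu'$ has mass zero on each circle and density at most $C_\delta$. In particular, $|V^{\nu'}|\leq C_\delta$ on the whole plane, and
$$\mathcal E(\nu_0+u\nu')\leq\mathcal E(\nu_0)+C_\delta\qquad(|u|\leq1).$$
The circles are disjoint, so the mean value property gives
$$W(c^Q)e^{\beta\mathcal E(\nu_0)/2}=(\delta/3)^{-\beta\sum Q_j^2/2}.$$

Now let
$$\Psi(u)=W(c^Q)\int_{D^{j_+,j_-}}W(\xi)e^{-\beta V^{\nu_0+u\nu'}(\xi)}d\xi.$$
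This function is convex and nonnegative. By Lemma \ref{gauss} it is at most $H=C_\delta Z_n^{(j_++j_-)/(2n)}$ on $[-1,1]$. Convexity then gives
$$-tH\leq t(\Psi(0)-\Psi(-1))\leq\Psi(t)-\Psi(0)\leq t(\Psi(1)-\Psi(0))\leq tH.$$
We have $F_0(c)=\Psi(0)$. Also $W(a)/\prod_jW(a_j)=(1+O_\delta(t))W(c^Q)$, so $F(a)=(1+O_\delta(t))\Psi(t)$. The lemma follows.
\end{proof}

The second lemma evaluates the internal weight of a clean cluster. For $x\in\mathcal S_m$, let
$$\widetilde U_{\pm m}(x)=\frac1{k!}\int_{|y_1|,\dots,|y_k|<\ell(\diam x)}W(x;y)\,dy,\qquad\text{and let}\quad\widetilde U_0=U_0.$$

\begin{lem}\label{inner}
For shapes of small diameter, $\widetilde U_\alpha(x)\leq Ch_\alpha(\diam x)$. For each fixed shape $x$, the value $U_\alpha(x)$ is finite and $\widetilde U_\alpha(rx)/h_\alpha(r)\to U_\alpha(x)$ as $r\to0$.
\end{lem}

\begin{proof}
Only the case $\alpha=m$ with $k\geq1$ needs an argument. Label the points of $x$ as in Section \ref{pre}. For $q<l\leq m$, the quotients $P_m/P_l$ are monic polynomials of degrees $k-1,\dots,0$. Also $\prod_{i<j}|x_i-x_j|=\prod_ld_l$. By the Vandermonde formula,
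\begin{equation}\label{maj}\begin{split}W(x;y)&=\prod_{l\leq q}d_l^\beta\;\Big|\det\Big[\frac{d_l}{P_l(y_j)}\Big]_{q<l\leq m,\ 1\leq j\leq k}\Big|^\beta\\&\leq C\prod_{l\leq q}d_l^\beta\sum_\pi\prod_{l>q}\varphi_l(y_{\pi(l)}),\end{split}\end{equation}
where $\pi$ runs over the bijections from $\{q+1,\dots,m\}$ to $\{1,\dots,k\}$. The upper bound now follows from \eqref{phi2}.

Next fix $x$. By scaling,
$$\widetilde U_m(rx)=\frac{r^{\theta_m}}{k!}\int_{|y_j|<R}W(x;y)\,dy,\qquad R=\frac{\ell(r\diam x)}r,$$
and $\log R\sim\log(1/r)$. Each $\varphi_l$ is locally integrable and is $O(|y|^{-l\beta})$ at infinity. If $m$ is not resonant, then $l\beta>2$ for all $l>q$. In that case \eqref{maj} is integrable over $\C^k$, and the claim follows by monotone convergence.

Let $m$ be resonant. Then only $\varphi_{q+1}$ fails to be integrable, and $U_m(x)$ is finite by \eqref{maj} with $q+1$ in place of $q$. Fix a large $T$. By \eqref{maj}, the region where two of the $|y_j|$ exceed $T$ contributes $O(T^{-\beta}\log R)$. The region where all $|y_j|\leq T^2$ contributes $O_T(1)$. In the remaining region one variable, say $y_k$, has $T^2<|y_k|<R$, while the others have modulus at most $T$. There,
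$$W(x;y)=W(x;y_1,\dots,y_{k-1})\,|y_k|^{-2}\,(1+O(1/T)),$$
because $\beta(m-k+1)=2$. There are $k$ choices of the large variable. Divide by $\log R$, let $R\to\infty$, and then let $T\to\infty$. The limit is $U_m(x)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proof}
Fix a small $\delta$, types $\alpha_1,\dots,\alpha_p\in\{0,\pm2,\pm3,\dots\}$, and rectangles $I_1,\dots,I_p\subset[0,1]^2$. A clean $\alpha_j$-tuple together with its satellites will be called a \emph{cluster}. It has total charge $Q_j$ and consists of $|Q_j|+2k_j$ particles. Here $(Q_j,k_j)=(\pm q,k)$ for $\alpha_j=\pm m$, and $(Q_j,k_j)=(0,1)$ for $\alpha_j=0$. Let $K=\sum k_j$, and let $n_\pm$ be the numbers of charges of each sign in all $p$ clusters together.

Let $\Gamma_N$ be the set of $c\in\prod_j\sqrt NI_j$ whose points are at distance at least $3\delta$ from each other and at least $\delta$ from $\partial\Lambda$. Take $F_0$ as in Lemma \ref{merge}, with $j_\pm=N-n_\pm$, and put
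$$\Phi_N(c)=\frac{N^{n_++n_-}}{Z_N}F_0(c),\qquad T_N=\frac1{N^p}\int_{\Gamma_N}\Phi_N(c)\,dc.$$
Both theorems will follow from the next lemma.

\begin{lem}\label{main}
For $1\leq q<2/\beta$ the limit
\begin{equation}\label{kappa}\kappa_q=\lim_{t\to0}\frac{\Theta_q(t)}{w_q(t)}\end{equation}
exists in $(0,\infty)$, and $\kappa_1=1$. With these constants,
$$\limsup_{N\to\infty}\Big|T_N-\prod_{j=1}^pz_{\alpha_j}|I_j|\Big|\leq\omega(\delta).$$
\end{lem}

We first record what Lemma \ref{merge} gives. Let $U=\bigcup B(c_j,\delta)$, where the $c_j$ are at mutual distances at least $\delta$. Let $a_j$ be a cluster of type $\alpha_j$ within distance $t\leq\delta/6$ of $c_j$, and suppose that it lies in $\Lambda$. By \eqref{jan}, Lemma \ref{merge} and \eqref{zeta}, we have $\Phi_N\leq C_\delta$, and under $\PP_N$
\begin{equation}\label{Ja}J_U(a)=\big(\Phi_N(c)+O_\delta(t)+o(1)\big)\prod_jW(a_j).\end{equation}
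Here and below, $o(1)$ refers to $N\to\infty$ and is uniform in $c$ and $a$.

Now replace each $a_j$ by a configuration $a_j'$ of just $|Q_j|$ like charges, with the same total charge and again within distance $t$ of $c_j$. It is empty if $Q_j=0$. Replace also $\PP_N$ by $\PP_{N-K}$. The numbers of particles outside $U$ do not change, so the same function $F_0$ appears. By Lemma \ref{ratio}, under $\PP_{N-K}$
\begin{equation}\label{Jb}J_U(a')=\big(z^{-2K}\Phi_N(c)+O_\delta(t)+o(1)\big)\prod_jW(a'_j).\end{equation}

We also note that, for small $t$, two distinct clean tuples whose clusters lie within distance $t$ of their roots have roots at least $\delta$ apart. Otherwise each root belongs to the other cluster. Each cluster is then contained in the other, so they coincide, and a cluster determines its tuple.

\begin{proof}[Proof of Lemma \ref{main}]
We work under $\PP_{N-K}$, with $t\leq\min(\delta/6,r_0(\delta))$ fixed. Put $q_j=|Q_j|$. If $q_j\geq1$, let $V_j$ be the number of $\delta$-clean $Q_j$-tuples with diameter at most $t$ and root in $\sqrt NI_j$. Since $q_j\beta<2$, these tuples have no satellites. If $q_j=0$, let $V_j$ be the area of the set of $c\in\sqrt NI_j$ for which $B(c,\delta)$ contains no particle, and put $w_0=\Theta_0=1$.

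Write $\prod_jV_j$ as a sum or integral over the roots $c$. We have $V_j\leq N$. The roots counted by one $V_j$ are $\delta$-separated, so those in a disc of radius $3\delta$ contribute $O_\delta(1)$, and those within $\delta$ of $\partial\Lambda$ contribute $O_\delta(\sqrt N)$. The same bounds hold when $V_j$ is an area. Thus the part with $c\notin\Gamma_N$ is $O_\delta(N^{p-1/2})$. On $\Gamma_N$ we integrate \eqref{Jb} over the shapes, and obtain
\begin{equation}\label{TV}T_N=z^{2K}\,\E_{N-K}\prod_{j=1}^p\frac{V_j}{Nw_{q_j}(t)}+O_\delta(t)+o(1).\end{equation}

Put $\mu_q(t)=\Theta_q(t)/w_q(t)$. For $1\leq q<2/\beta$, the integral of $h_q(\diam x)$ over the shapes of diameter at most $t$ is a constant multiple of $w_q(t)$, by homogeneity. So Lemmas \ref{clean}(b) and \ref{lln} give $c\leq\mu_q(t)\leq C$ for small $t$, with constants independent of $\delta$.

If $q_j\geq1$, then $V_j$ is at most the number of all $Q_j$-tuples with diameter at most $t$ and root in $\sqrt NI_j$. By Lemma \ref{clean}(b), the difference has mean at most $\omega(\delta)Nw_{q_j}(t)$. If $q_j=0$, then $|I_j|-2\pi\delta^2\leq V_j/N\leq|I_j|$. In both cases, by Lemma \ref{lln}, the variable $V_j/(Nw_{q_j}(t))$ has three properties:
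\begin{itemize}
\item it is bounded uniformly in $N$;
\item it is at most $C+1$ with probability tending to one;
\item its $L^1$ distance from $|I_j|\mu_{q_j}(t)$ is at most $\omega(\delta)+o(1)$.
\end{itemize}
Therefore \eqref{TV} yields
\begin{equation}\label{Tmu}\limsup_{N\to\infty}\Big|T_N-z^{2K}\prod_j|I_j|\mu_{q_j}(t)\Big|\leq\omega(\delta)+C_\delta t.\end{equation}

Apply this with $p=1$, $\alpha_1=q\geq2$ and $I_1=[0,1]^2$. Since $T_N$ does not depend on $t$, we get
$$\limsup_{t,t'\to0}|\mu_q(t)-\mu_q(t')|\leq2\omega(\delta).$$
As $\delta$ is arbitrary, the limit \eqref{kappa} exists, and it lies in $[c,C]$. Also $\mu_1=1$. Letting $t\to0$ in \eqref{Tmu} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $x\in\mathcal S_\alpha$. Split $g^{(N)}_\alpha(rx)$ according to whether the tuple is $\delta$-clean. For small $r$, the tuples that are not clean contribute at most $\omega(\delta)h_\alpha(r)$, by Lemma \ref{clean}(b).

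For the clean tuples, integrate \eqref{Ja} with $p=1$ and $I_1=[0,1]^2$ over the satellites and the root. The roots within $\delta$ of $\partial\Lambda$ fill a fraction $O(N^{-1/2})$ of the area, and $\Phi_N\leq C_\delta$ there. So the clean part equals
$$\widetilde U_\alpha(rx)\big(T_N+O_\delta(\ell(r))+o(1)\big).$$
By Lemmas \ref{inner} and \ref{main},
$$\limsup_{r\to0}\limsup_{N\to\infty}\left|\frac{g_\alpha^{(N)}(rx)}{h_\alpha(r)}-z_\alpha U_\alpha(x)\right|\leq\omega(\delta).$$
The left side does not depend on $\delta$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\chi^{(N),\delta}_\alpha$ be the part of $\chi_\alpha^{(N)}$ that comes from $\delta$-clean tuples. Let $d_\alpha$ be the real dimension of $\mathcal S_\alpha$. The scales were chosen so that $N\varepsilon_\alpha^{d_\alpha}h_\alpha(\varepsilon_\alpha)\to1$. Hence, for every $u>0$, Lemma \ref{clean}(b) gives
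\begin{equation}\label{dirty}\limsup_{N\to\infty}\E\big(\chi^{(N)}_\alpha-\chi_\alpha^{(N),\delta}\big)\big([0,u]\times[0,1]^2\big)\leq\omega(\delta).\end{equation}
For a bounded interval $A\subset[0,\infty)$, Lemma \ref{inner}, dominated convergence and \eqref{lam} give
\begin{equation}\label{weight}z_\alpha N\int_{\mathcal S_\alpha,\ \diam x\in\varepsilon_\alpha A}\widetilde U_\alpha(x)\,dx\ \longrightarrow\ \lambda_\alpha\int_A\gamma_\alpha u^{\gamma_\alpha-1}du.\end{equation}

Take bounded intervals $A_1,\dots,A_p$. Let $M_N$ be the expected number of ordered lists of $p$ distinct $\delta$-clean tuples, where the $j$-th has type $\alpha_j$, diameter in $\varepsilon_{\alpha_j}A_j$ and root in $\sqrt NI_j$. Repetitions among the data $(\alpha_j,A_j,I_j)$ are allowed, so these numbers include all mixed factorial moments of the counts of disjoint sets.

All the clusters lie within a distance $t_N\to0$ of their roots, and the roots are $\delta$-separated. We may therefore use \eqref{Ja} with $t=t_N$. The roots $c\notin\Gamma_N$ fill a volume $O(N^{p-1/2})$, and there $J_U(a)\leq C_\delta\prod_jW(a_j)$. For $c\in\Gamma_N$, the tuples are clean with the given satellites exactly when the particles in $U$ are those of $a$. Integrating over satellites, shapes and roots, we find
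$$M_N=(T_N+o(1))\prod_{j=1}^pN\int_{\mathcal S_{\alpha_j},\ \diam x\in\varepsilon_{\alpha_j}A_j}\widetilde U_{\alpha_j}(x)\,dx.$$
By Lemma \ref{main} and \eqref{weight},
\begin{equation}\label{fact}\limsup_{N\to\infty}\Big|M_N-\prod_{j=1}^p\lambda_{\alpha_j}|I_j|\int_{A_j}\gamma_{\alpha_j}u^{\gamma_{\alpha_j}-1}du\Big|\leq\omega(\delta).\end{equation}

There are countably many choices of $p$, of the types, and of intervals and rectangles with rational endpoints. By a diagonal argument, we can let $\delta=\delta_N\to0$ so slowly that the quantities in \eqref{dirty} and \eqref{fact} tend to $0$ for all of these choices. By the method of moments, the counts of $\chi_\alpha^{(N),\delta_N}$ in finitely many disjoint rational boxes, and for finitely many $\alpha$, converge jointly to independent Poisson variables with the stated means. By \eqref{dirty}, the same holds for $\chi_\alpha^{(N)}$. The limiting intensities have densities, so this implies the joint convergence of the point processes (see Chapter 4 of \cite{K}).
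\end{proof}

\end{document}
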